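\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\diag}{diag}

\title{The Invariant Hermitian Form for $A$-Hypergeometric Systems\\ via Lagrange Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Verschoor's formula for the monodromy invariant Hermitian form of an $A$-hypergeometric system with a Mellin--Barnes basis. It consists of taking the constant term in a Lagrange interpolation formula.
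\end{abstract}

\section{Introduction}

The $A$-hypergeometric systems of Gelfand, Kapranov and Zelevinsky \cite{GKZ} contain the classical equations of Gauss, Appell, Horn and Lauricella as special cases. Such a system has a basis of series solutions for every convergence direction $\rho$, and in this basis the local monodromy is diagonal. When there is also a basis of Mellin--Barnes integrals, Beukers \cite{Beu} uses it to assemble the local monodromies into one explicit matrix group. Sections~\ref{sec-system}--\ref{sec-mon} recall his construction.

For the equation of ${}_nF_{n-1}$ an invariant Hermitian form was found by Beukers and Heckman~\cite{BH}. Verschoor \cite[Theorem~6.1]{Ver} gave an explicit one for Beukers' group in general. The difficulty in his theorem is that the formula involves a choice of $\rho$, on which the form must not depend. He writes the entries of the inverse matrix as sums of multidimensional residues, compares these sums across each wall of the secondary fan, and joins any two chambers by a chain of wall crossings. Goto and Matsubara-Heo \cite{GM} reach the form and its signature by computing intersection numbers of twisted cycles, and need no Mellin--Barnes basis.

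Our purpose is to prove Verschoor's theorem, stated below as Theorem~\ref{thm-main}, by linear algebra. Section~\ref{sec-herm} reduces it to a scalar identity, in the same way as \cite{Ver}. The new argument is in Section~\ref{sec-int}. We interpolate a monomial at the exponents of all series solutions at once, including those that do not belong to $\rho$. The diagonal entries of the form appear as the denominators in Lagrange's formula, and taking a constant term discards exactly the unwanted exponents. This yields an expression for the form in which $\rho$ does not occur. No residues, walls or chains of chambers are needed.

The ingredients have precedents in the theory of splines and vector partition functions. Proposition~\ref{prop-main} is a variant of Brion's formula \cite{Bri}, in the form given by Brion and Vergne \cite{BV} and extended by Szenes and Vergne \cite{SV}. The latter authors treat vectors in an open half-space, using partial fractions and Jeffrey--Kirwan residues; see also \cite{DPV}. The use of the lattice points of a shifted zonotope comes from the theory of Dahmen and Micchelli \cite{DM,DP}, and their number follows from Shephard's tiling of a zonotope \cite{She}. Our interpolating polynomials are a multiplicative version of the Lagrange basis of Dyn and Ron \cite{DR}. None of the results mentioned in this paragraph is assumed below.

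\section{The $A$-hypergeometric system}\label{sec-system}

Let $L\subset\Z^N$ be a saturated lattice of rank $d$ whose elements have coordinate sum zero, and put $r=N-d$. Choose an integer $r\times N$ matrix $A$ with integer kernel $L$, and a $d\times N$ matrix $B$ whose rows are a basis of $L$. Their columns are written $a_j$ and $b_j$. Thus
\begin{equation}\label{eq-sum}
b_1+\dots+b_N=0.
\end{equation}
Fix a row vector $\gamma\in\R^N$ and set $\alpha=A\gamma^\intercal$. The system $H_A(\alpha)$, in the variables $y_1,\dots,y_N$, is given by the operators
\[
\sum_{j=1}^N A_{ij}\,y_j\partial_{y_j}-\alpha_i\quad(1\le i\le r),\qquad
\prod_{l_j>0}\partial_{y_j}^{l_j}-\prod_{l_j<0}\partial_{y_j}^{-l_j}\quad(l\in L).
\]
We write $D$ for its holonomic rank.

\begin{Definition}
The system is \emph{totally non-resonant} if no point of $\alpha+\Z^r$ is a non-negative linear combination of $r-1$ linearly independent columns of $A$.
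\end{Definition}

This condition is in force from now on.

\section{Power series solutions}\label{sec-series}

A \emph{cotriangle} is a set $I$ of $d$ indices for which the matrix $B_I=(b_i)_{i\in I}$ is invertible. Put $\Delta_I=|\det B_I|$. A row vector $\mu\in[0,1)^d$ is a \emph{solution point} for $I$ if
\[
\gamma^\mu:=\gamma+\mu B
\]
has integer entries at all $i\in I$. These points represent a coset of the lattice $\Z^dB_I^{-1}$ modulo $\Z^d$, so there are exactly $\Delta_I$ of them. They satisfy
\begin{equation}\label{eq-nonres}
\gamma^\mu_j\in\Z\iff j\in I.
\end{equation}
Indeed, the $a_j$ with $j\notin I$ are independent, since a relation among them has the form $sB$ with $sB_I=0$. Taking fractional parts gives $\sum_{j\notin I}\{\gamma^\mu_j\}a_j\in\alpha+\Z^r$, and by total non-resonance no coefficient of this sum is zero. In particular $\mu$ determines its cotriangle, which we denote by $I(\mu)$. Altogether there are $\sum_I\Delta_I$ solution points.

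A \emph{convergence direction} is a column vector $\rho\in\R^d$ outside the span of any $d-1$ columns of $B$. Then no entry of any $B_I^{-1}\rho$ is zero. Let $\cI_\rho$ be the set of cotriangles $I$ for which all entries of $B_I^{-1}\rho$ are positive. It does not change when $\rho$ is multiplied by a positive number.

Put $x_i=\prod_jy_j^{B_{ij}}$. It is known that exactly $D$ solution points $\mu_1,\dots,\mu_D$ have their cotriangle in $\cI_\rho$, and that the series
\[
\Psi_{\mu_k}=\sum_{s\in\mu_k+\Z^d}\frac{x^s}{\prod_j\Gamma(\gamma_j+sb_j+1)},\qquad k=1,\dots,D,
\]
multiplied by $y^\gamma$, are a basis of solutions on a common domain; see \cite{GKZ} and \cite[Section~2]{Beu}.

\section{Mellin--Barnes integrals}\label{sec-MB}

Let $Z_B=B[0,1]^N$ and $Z_B^\circ=B(0,1)^N$ be the images under $B$ of the closed and open unit cubes. The set $Z_B^\circ$ is open, because $B$ has rank $d$. The Mellin--Barnes integral
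\[
\int_{\sigma+\ii\R^d}\prod_{j=1}^N\Gamma(-\gamma_j-sb_j)\,x^s\,\mathrm{d}s
\]
converges when $\frac1{2\pi}\operatorname{Arg}x\in\frac12Z_B^\circ$. Its product with $y^\gamma$ is a solution provided that $\gamma_j+\sigma b_j<0$ for all $j$. This can be arranged by an integer shift of $\gamma$, which preserves the monodromy \cite[Sections~3 and~4]{Beu}.

A \emph{Mellin--Barnes basis} consists of $D$ such integrals. Their arguments $2\pi\tau_1,\dots,2\pi\tau_D$ are given by distinct column vectors $\tau_p\in\frac12Z_B^\circ$ that are congruent modulo $\Z^d$. By \eqref{eq-sum} the convex set $Z_B^\circ$ is symmetric about the origin, and therefore
\begin{equation}\label{eq-diff}
\tau_p-\tau_q\in Z_B^\circ\cap\Z^d\qquad(1\le p,q\le D).
\end{equation}

\section{Monodromy}\label{sec-mon}

Fix a Mellin--Barnes basis. For a convergence direction $\rho$ with solution points $\mu_1,\dots,\mu_D$, Beukers shows in \cite[Section~5]{Beu} that the matrix
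\[
X_\rho=\big(\e^{2\pi\ii\mu_k(\tau_p-\tau_1)}\big)_{p,k=1,\dots,D}
\]
expresses this basis in terms of suitable non-zero multiples of the $\Psi_{\mu_k}$. In particular $X_\rho$ is invertible. When $x_j$ turns once around the origin, the series and the integrals are transformed by
\[
\chi_{\rho,j}=\diag\big(\e^{2\pi\ii\mu_{1,j}},\dots,\e^{2\pi\ii\mu_{D,j}}\big)
\qquad\text{and}\qquad
M_{\rho,j}=X_\rho\chi_{\rho,j}X_\rho^{-1}
\]
respectively.

\begin{Definition}
The matrices $M_{\rho,j}$, with $\rho$ and $j$ both varying, generate the \emph{Mellin--Barnes group} $\mathcal{M}_{MB}$.
\end{Definition}

The results quoted so far serve only to define this group and to state the theorem. The proof quotes nothing further.

\section{The Hermitian form}\label{sec-herm}

We write $X^*$ for the conjugate transpose of a matrix $X$.

\begin{Theorem}[Verschoor]\label{thm-main}
Suppose that $H_A(\alpha)$ is totally non-resonant and has a Mellin--Barnes basis. Then $\mathcal{M}_{MB}$ preserves a non-degenerate Hermitian form $H$ which, for every convergence direction $\rho$, is equal to
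\[
H_\rho:=(X_\rho^*)^{-1}\Delta_\rho X_\rho^{-1}.
\]
Here $\Delta_\rho=\diag(\delta_{\mu_1},\dots,\delta_{\mu_D})$, where for a solution point $\mu$ with $I=I(\mu)$ we put
\[
\delta_\mu=\Delta_I\prod_{i\in I}(-1)^{\gamma_i^\mu}\prod_{j\notin I}\sin(\pi\gamma_j^\mu).
\]
\end{Theorem}

\begin{proof}
The numbers $\delta_\mu$ are real, and they are non-zero by \eqref{eq-nonres}. So $H_\rho$ is Hermitian and non-degenerate. As $\chi_{\rho,j}$ is diagonal and unitary, we have $\chi_{\rho,j}^*\Delta_\rho\chi_{\rho,j}=\Delta_\rho$, that is, $M_{\rho,j}^*H_\rho M_{\rho,j}=H_\rho$. It therefore suffices to prove that $H_\rho^{-1}=X_\rho\Delta_\rho^{-1}X_\rho^*$ is the same for all $\rho$.

We have $\sin\pi\theta=\frac{\ii}{2}\e^{-\pi\ii\theta}(1-\e^{2\pi\ii\theta})$ for all $\theta$, and $(-1)^\theta=\e^{-\pi\ii\theta}$ for $\theta\in\Z$. Moreover $\sum_j\gamma_j^\mu=\sum_j\gamma_j$ by \eqref{eq-sum}. Hence $1/\delta_\mu=c/w_\mu$, where
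\[
c=(-2\ii)^r\e^{\pi\ii(\gamma_1+\dots+\gamma_N)},\qquad
w_\mu=\Delta_{I(\mu)}\prod_{j\notin I(\mu)}\big(1-\e^{2\pi\ii\gamma_j^\mu}\big).
\]
It follows that
\begin{equation}\label{eq-entry}
\big(H_\rho^{-1}\big)_{pq}=c\sum_{\mu\colon I(\mu)\in\cI_\rho}\frac{\e^{2\pi\ii\mu(\tau_p-\tau_q)}}{w_\mu}.
\end{equation}
By \eqref{eq-diff} we may apply Proposition~\ref{prop-main} below, which evaluates this sum without reference to $\rho$.
\end{proof}

\section{Interpolation}\label{sec-int}

Call a convergence direction $\rho$ \emph{small} if, for every cotriangle $I$, the entries of $B_I^{-1}\rho$ are less than $1/\Delta_I$ in absolute value. These entries are non-zero and $\Delta_IB_I^{-1}$ is an integer matrix, so for small $\rho$
\begin{equation}\label{eq-generic}
\text{no entry of $B_I^{-1}(\kappa+\rho)$ is an integer when $\kappa\in\Z^d$.}
\end{equation}
Define
\[
K=\{\kappa\in\Z^d:\kappa+\rho\in Z_B\},\qquad
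K_I=\{\kappa\in\Z^d:\kappa+\rho\in B_I(0,1)^d\}.
\]
By \eqref{eq-generic}, $K_I$ is a system of representatives for $\Z^d/B_I\Z^d$. In particular $|K_I|=\Delta_I$. The following bound is classical \cite{She}, and we include a proof.

\begin{Lemma}\label{lem-count}
If $\rho$ is small, then $|K|\le\sum_I\Delta_I$, the sum being over all cotriangles.
\end{Lemma}

\begin{proof}
Given $\kappa\in K$, take the lexicographically least $\lambda\in[0,1]^N$ with $B\lambda=\kappa+\rho$. Put
\[
I=\{i:0<\lambda_i<1\},\qquad \kappa'=\kappa-\sum_{j\notin I}\lambda_jb_j\in\Z^d.
\]
The $b_i$ with $i\in I$ are independent, for otherwise we could decrease $\lambda$ by adding a small multiple of a relation among them. So $I$ is contained in a cotriangle. Since $\kappa'+\rho=\sum_{i\in I}\lambda_ib_i$, condition \eqref{eq-generic} shows that $I$ is the whole cotriangle. Thus $\kappa'\in K_I$.

For $j\notin I$ let $m$ be the unique vector supported on $I\cup\{j\}$ with $Bm=0$ and $m_j=1$. If $\lambda_j=0$, then $\lambda+\varepsilon m$ lies in the cube for small $\varepsilon>0$, so $m$ is lexicographically positive. If $\lambda_j=1$, then $\lambda-\varepsilon m$ lies in the cube, so $m$ is lexicographically negative. Hence $I$ determines the $\lambda_j$ with $j\notin I$, and the map $\kappa\mapsto(I,\kappa')$ is injective.
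\end{proof}

For $0<t<1$ consider the binomials
\[
f_j(z)=1-t\,\e^{2\pi\ii\gamma_j}z^{b_j},\qquad j=1,\dots,N,
\]
in the variables $z=(z_1,\dots,z_d)$. On the torus $|z_1|=\dots=|z_d|=1$ each $1/f_j$ is the sum of a uniformly convergent geometric series. We write $\CT$ for the constant term, that is, the mean value over this torus.

\begin{Proposition}\label{prop-main}
For every $\tau\in Z_B^\circ\cap\Z^d$ and every convergence direction $\rho$,
\[
\sum_{\mu\colon I(\mu)\in\cI_\rho}\frac{\e^{2\pi\ii\mu\tau}}{w_\mu}
=\lim_{t\uparrow1}\ \CT\frac{z^\tau}{f_1\cdots f_N}.
\]
\end{Proposition}

\begin{proof}
Since $Z_B^\circ$ is open, we may shrink $\rho$ so that it is small and $\tau\in K$. Fix $t$. To every solution point $\mu$, whether or not $I=I(\mu)$ lies in $\cI_\rho$, attach the node
\[
\zeta_\mu=t^{-u}\e^{2\pi\ii\mu}\in(\C^\times)^d,\qquad u=(1,\dots,1)B_I^{-1},
\]
where the powers and the product are taken entrywise. Then $f_j(\zeta_\mu)=1-t^{1-ub_j}\e^{2\pi\ii\gamma_j^\mu}$. By \eqref{eq-nonres}, and because $ub_j=1$ for $j\in I$, this vanishes exactly when $j\in I$. Now put
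\[
P_\mu(z)=\prod_{j\notin I}f_j(z)\cdot\sum_{\kappa\in K_I}(z/\zeta_\mu)^\kappa .
\]
Each exponent of $P_\mu$ is an element of $K_I$ plus some of the $b_j$ with $j\notin I$, so it lies in $K$.

These are Lagrange polynomials for the nodes. First,
\[
P_\mu(\zeta_\mu)=\Delta_I\prod_{j\notin I}f_j(\zeta_\mu)\ne0.
\]
Next let $\nu\ne\mu$ be another solution point. If $I(\nu)\ne I$, then any $j\in I(\nu)\setminus I$ gives a factor $f_j$ of $P_\mu$ that vanishes at $\zeta_\nu$. If $I(\nu)=I$, then $\kappa\mapsto(\zeta_\nu/\zeta_\mu)^\kappa=\e^{2\pi\ii(\nu-\mu)\kappa}$ is a non-trivial character of $\Z^d/B_I\Z^d$, and its sum over $K_I$ is zero. In both cases $P_\mu(\zeta_\nu)=0$.

The $\sum_I\Delta_I$ polynomials $P_\mu$ are therefore linearly independent. By Lemma~\ref{lem-count} they span the Laurent polynomials with exponents in $K$, and evaluation at the nodes gives
\begin{equation}\label{eq-lagrange}
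z^\tau=\sum_\mu\frac{\zeta_\mu^\tau}{P_\mu(\zeta_\mu)}\,P_\mu(z).
\end{equation}

We divide \eqref{eq-lagrange} by $f_1\cdots f_N$ and take constant terms. On the torus,
\[
\frac{P_\mu}{f_1\cdots f_N}
=\sum_{\kappa\in K_I}\ \sum_{n\in\Z_{\ge0}^I}(z/\zeta_\mu)^\kappa\prod_{i\in I}\big(t\,\e^{2\pi\ii\gamma_i}z^{b_i}\big)^{n_i}.
\]
A term is constant only if $\kappa=-B_In$, in which case $B_I^{-1}\rho-n\in(0,1)^d$. As $\rho$ is small, this forces $n=0$ and $\kappa=0$. So the constant term is $1$ if $0\in K_I$, and is $0$ otherwise. But $0\in K_I$ means precisely that $I\in\cI_\rho$. Hence
\[
\CT\frac{z^\tau}{f_1\cdots f_N}=\sum_{\mu\colon I(\mu)\in\cI_\rho}\frac{\zeta_\mu^\tau}{P_\mu(\zeta_\mu)}.
\]
Finally, as $t\uparrow1$ we have $\zeta_\mu^\tau\to\e^{2\pi\ii\mu\tau}$ and $P_\mu(\zeta_\mu)\to w_\mu\ne0$.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\begin{Example}
Gauss' equation has $B=(-1,-1,1,1)$ and $Z_B=[-2,2]$. For $\rho=\frac12$ we get $K=\{-2,-1,0,1\}$, and \eqref{eq-lagrange} amounts to the ordinary partial fraction expansion
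\[
\frac{z^\tau}{f_1f_2f_3f_4}=\frac{c_1z^{-1}}{f_1}+\frac{c_2z^{-1}}{f_2}+\frac{c_3}{f_3}+\frac{c_4}{f_4}.
\]
The first two fractions expand in negative powers of $z$, so the constant term is $c_3+c_4$. For $\rho=-\frac12$ we get $K=\{-1,0,1,2\}$. The numerators are then multiples of $1,1,z,z$, and only the first two fractions contribute. Both expansions apply to $\tau=-1,0,1$, which are the lattice points of $Z_B^\circ$.
\end{Example}

\section{Remarks}

\begin{Remark}
Expanding all the $1/f_j$ in Proposition~\ref{prop-main} and using \eqref{eq-entry}, we obtain a description of $H$ that involves neither a convergence direction nor solution points:
\[
\big(H^{-1}\big)_{pq}=(-2\ii)^r\e^{\pi\ii(\gamma_1+\dots+\gamma_N)}\,
\lim_{t\uparrow1}\sum_{\substack{n\in\Z_{\ge0}^N\\ Bn=\tau_q-\tau_p}}t^{n_1+\dots+n_N}\e^{2\pi\ii\gamma n}.
\]
The sum is a specialization of the multigraded Hilbert series of the polynomials of weight $\tau_q-\tau_p$, for variables of weights $b_1,\dots,b_N$. For quasi-symmetric $B$, the link between such graded modules and hypergeometric monodromy was developed by \v{S}penko and Van den Bergh \cite{SVdB}.
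\end{Remark}

\begin{Remark}
Section~\ref{sec-int} uses only that $B$ is an integer matrix of rank $d$ and that \eqref{eq-nonres} holds. The Mellin--Barnes basis enters the proof of the theorem only through \eqref{eq-diff} and the invertibility of $X_\rho$.
\end{Remark}

\end{document}
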